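\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\q}{{\mathcal Q}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pf}[1]{\medskip\noindent\emph{#1.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\title{Obstructions to Quantizing Homogeneous Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
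We prove that the Poisson algebra of polynomials on a non-nilpotent
coadjoint orbit of a real semisimple Lie algebra has no nontrivial Lie
representation, of any dimension, whose Casimir operator satisfies a
polynomial equation. We use this to determine all quantizations for
semisimple basic algebras, without assuming that polynomials quantize to
polynomials. We also show that solvable basic algebras admit no faithful
quantization. Finally we construct a finite-dimensional basic algebra whose
polynomial algebra is simple and is faithfully quantized, which disproves a
conjecture of Gotay.
\end{abstract}

\section{Introduction}
\setcounter{thm}{-1}

Let $\fb$ be a finite-dimensional Lie algebra of observables acting
transitively on a connected symplectic manifold $M$, and let $P(\fb)$ be the
Poisson algebra it generates. (Definitions are collected in \S2.) Gotay,
Grabowski and Grundling \cite{GGG} proved:

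\begin{thm}\label{t0}
If $M$ is compact and $\fb$ is basic, then every finite-dimensional Lie
representation of $P(\fb)$ is trivial, and so is every quantization of
$(P(\fb),\fb)$.
\end{thm}

Here $\fb$ is necessarily compact and semisimple, so that its irreducible
unitary representations are finite-dimensional. For noncompact semisimple
$\fb$ this reduction is unavailable. The strongest results we know of are due
to Gotay, and concern quantizations $\q$ that are \emph{polynomial}, meaning
that they take values in the associative algebra generated by $\q(\fb)$.
According to \cite{Go4}, polynomial quantizations are obstructed on
non-nilpotent orbits. On nilpotent orbits they exist, and for $\fsl(2,\R)$
they vanish on homogeneous polynomials of degree at least two \cite{Go3}. Two
questions were left open. Are non-polynomial quantizations obstructed as
well? This was unsettled even for $\fsl(2,\R)$ \cite[\S3]{Go3}. And what are
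the quantizations of a general nilpotent orbit \cite[\S3]{Go4}?

We remove both compactness and finite-dimensionality from Theorem~\ref{t0}.
Our main result is:

\begin{thm}\label{t1}
Let $\fb$ be semisimple and transitive on $M$. Let $\rho$ be a Lie
representation of $P(\fb)$ on a vector space of any dimension, and suppose
that the Casimir operator of $\rho|\fb$ is annihilated by a nonzero
polynomial. If $M$ is not nilpotent, then $\rho$ is trivial. If $M$ is
nilpotent, then $\rho$ vanishes on all homogeneous polynomials of
sufficiently high degree.
\end{thm}

A compact $M$ is never nilpotent, so the first assertion of Theorem~\ref{t0}
follows by the Cayley--Hamilton theorem. We also obtain complete answers to
the two questions.

\begin{thm}\label{t2}
Let $\fb$ be semisimple and transitive on $M$. If $M$ is not nilpotent, then
every quantization of $(P(\fb),\fb)$ is trivial. If $M$ is nilpotent, then
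every quantization vanishes on all homogeneous polynomials of degree at least
two.
\end{thm}

The method applies to solvable algebras too. For these, obstructions were
known when $\fb$ is nilpotent \cite{GG1} and for the Euclidean algebra on
$T^*S^1$ \cite{GG2}.

\begin{thm}\label{t3}
Let $\fb$ be a solvable basic algebra. Then every quantization of
$(P(\fb),\fb)$ vanishes on $\{P(\fb),J\}$ for some nonzero Poisson ideal $J$.
In particular none is faithful, and all are trivial if $P(\fb)$ is simple.
\end{thm}

One would like such a theorem for every finite-dimensional basic algebra.
Gotay \cite[Conj.~1]{Go2} conjectured that there is no nontrivial
quantization when $1\in\{P(\fb),P(\fb)\}$, or when $P(\fb)$ is not free.
After the nilpotent examples of \cite{Go3} the second condition gave way to
inhomogeneity of the ideal $I(M)$ of relations. None of these conditions
suffices, even if simplicity is added.

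\begin{thm}\label{t4}
There is a finite-dimensional basic algebra $\fb$ on a symplectic manifold
$M$ of dimension $46$ such that $(P(\fb),\fb)$ has a faithful quantization,
although $P(\fb)$ is simple, $1\in\{P(\fb),P(\fb)\}$, and $I(M)$ is
inhomogeneous.
\end{thm}

As in Gotay's quantization of the torus \cite{Go1}, we show that a
Kostant--Souriau prequantization is already irreducible on $\fb$. The basic
algebra on the torus, however, is infinite-dimensional.

\section{On Transitive Algebras and Quantization}

Throughout, $M$ is connected and of positive dimension, and
$X_f=\{f,\cdot\}$.

\begin{defn}{\rm
A finite-dimensional Lie subalgebra $\fb\subset C^\infty(M)$ is
\emph{transitive} if the fields $X_b$, $b\in\fb$, are complete and span every
tangent space. It is \emph{basic} if it is minimal among transitive algebras
which separate points.}
\end{defn}

This is the convention of \cite{Go2}. In \cite{GGG} a basic algebra is
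instead one generated by a minimal transitive subspace. Theorems~\ref{t1}
and~\ref{t2} need only transitivity, and the algebra of Theorem~\ref{t4} is
basic in both senses.

Let $\fb$ be transitive. We write $P=P(\fb)=S(\fb)/I(M)$ for the algebra
generated by $1$ and $\fb$. The momentum map $\Phi:M\to\fb^*$ is a covering
of a coadjoint orbit. Hence $P_\C$ is an integral domain, and its
$\fb$-invariants are the constants. We call $P$ \emph{simple} if its only
Poisson ideals are $0$ and $P$. A representation of $P$ is \emph{trivial} if
its kernel has codimension at most one, and \emph{faithful} if its kernel is
zero.

Suppose $\fb$ is semisimple. Complete reducibility gives $P=\R+\{\fb,P\}$
(cf.\ \cite{GGK}). We identify $\fb^*$ with $\fb$ by the Killing form
$(\ ,\ )$ and call $M$ \emph{nilpotent} if $\Phi(M)$ consists of nilpotent
elements. In that case $\Phi(M)$ is a cone, so that
\begin{equation}\label{graded}
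P=\bigoplus_{k\ge0}P_k,\qquad \{P_k,P_l\}\subset P_{k+l-1},\qquad
\{\fb,P_k\}=P_k\quad(k\ge1).
\end{equation}
The \emph{Casimir operator} of a representation $\rho$ is
$\Omega=\sum_j\rho(x_j)\rho(x^j)$, where $x_j$ and $x^j$ are dual bases. We
call it \emph{algebraic} if it is annihilated by a nonzero polynomial.

\begin{defn}{\rm
A \emph{quantization} of $(P,\fb)$ is a Lie representation $\q$ of $P$ by
skew-symmetric operators on a dense invariant domain $D$ in a separable
Hilbert space such that, for some set $\bb$ of Lie generators of $\fb$:
\begin{itemize}
\item[(Q1)] $\q(1)=iI$;
\item[(Q2)] $\q(f)$ is essentially skew-adjoint whenever $X_f$ is complete;
\item[(Q3)] the unitary groups generated by the $\q(b)$, $b\in\bb$, act
irreducibly;
\item[(Q4)] the space $D_\omega$ of vectors in $D$ which are analytic for each
$\q(b)$, $b\in\bb$, is dense.
\end{itemize}}
\end{defn}

These are the axioms of \cite{GGG}. Representations will be extended to
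$P_\C$ by linearity, after complexifying the representation space if
necessary. Let $\A$ be the complex algebra generated by all of $\q(P)$. It is
closed under the formal adjoint $T\mapsto T^\dagger$, and $\ad\q(\fb)$ acts
locally finitely on it.

We need a form of Schur's lemma. The case $\lambda=0$ is in \cite{GG1}, and
the use of polar decompositions follows Duflo and Moore \cite{DM}.

\begin{prop}\label{schur}
Let $\q$ be a quantization and $\lambda:\fb\to\C$ a linear map. The operators
$T\in\A$ with $[\q(b),T]=\lambda(b)T$ for all $b\in\fb$ form a space of
dimension at most one. In particular, if $\fb$ is semisimple, then $\Omega$
is a scalar.
\end{prop}

\pf{Proof} We first check that $\A$ preserves $D_\omega$ (cf.\ \cite{FS}).
Let $X=\q(b)$ with $b\in\bb$, let $T\in\A$ and $\phi\in D_\omega$, and put
$T_k=(\ad X)^kT$. By local finiteness there is a $C$ with
$\|T_k^\dagger T\phi\|\le C^{k+1}$ and $\|X^k\phi\|\le C^{k+1}k!$ for all
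$k$. Then
\[
\|X^nT\phi\|^2=|\langle X^{2n}T\phi,T\phi\rangle|
\le\sum_k\binom{2n}{k}\|X^{2n-k}\phi\|\,\|T_k^\dagger T\phi\|
\le C^2(4C)^{2n}(n!)^2,
\]
so $T\phi\in D_\omega$. Note also that an element of $\A$ vanishing on
$D_\omega$ is zero, since its formal adjoint is zero.

Now let $T\neq0$ be as in the statement, let $\bar T$ be the closure of
$T|D_\omega$, and set $U_t=\exp t\bar X$. For $\phi\in D_\omega$ the curve
$t\mapsto(U_t\phi,\,e^{-t\lambda(b)}U_tT\phi)$ is real analytic on $\R$. Its
derivatives $(X^n\phi,TX^n\phi)$ at $t=0$ lie in the graph of $\bar T$, so the
whole curve does. Therefore $U_t\bar TU_t^{-1}=e^{t\lambda(b)}\bar T$. By
(Q3), $\bar T$ is injective and has dense range. Thus $\bar T=WH$ with $W$
unitary and $H$ positive and injective. Conjugation by $U_t$ multiplies $W$
and $H$ by the phase and the modulus of $e^{t\lambda(b)}$, respectively.

If $\bar T'=W'H'$ arises from a second such operator, then $W^{-1}W'$ and
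$H^{-is}H'^{\,is}$, $s\in\R$, commute with every $U_t$ and so are scalars. By
Stone's theorem $H'$ is a multiple of $H$. Hence $T'$ is a multiple of $T$.
\eop

\section{Proofs}

We start with an algebraic statement. It is a form of the classical principle
that a Von Neumann rule for the powers of an observable conflicts with the
bracket relations. What matters here is that the rule need only hold up to
nilpotent operators.

Let $\rho$ be a Lie representation of a unital complex Poisson algebra $\PP$
on a space $V$. Put $L=\ker\rho$ and $J=\PP\{L,L\}$. Then $J$ is a Poisson
ideal, and
\begin{equation}\label{JL}
\{\PP,J\}\subset L.
\end{equation}
Indeed, as in \cite{Gr}, the identity $\{fg,k\}=\{f,gk\}+\{g,fk\}$ shows that
$U=\{f\mid\{f,\PP\}\subset L\}$ is an associative subalgebra. It contains
$L$, so $\{u,v\}f=\{u,vf\}-v\{u,f\}\in U$ for $u,v\in L$ and $f\in\PP$.

\begin{prop}\label{key}
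Let $a,h\in\PP$ satisfy $\{h,a\}=a$, and put $E_k=\rho(a^k)$. Suppose that
$E_kE_l-E_1E_{k+l-1}$ is nilpotent for all $k,l\ge1$. Then some power of $a$
lies in $J$.
\end{prop}

\pf{Proof} On $\Hom(\PP,\End V)$ define operators by
\begin{gather*}
(L_k\sigma)(f)=E_k\sigma(f),\qquad (R_k\sigma)(f)=\sigma(f)E_k,\\
(A\sigma)(f)=\sigma(af),\qquad (\partial\sigma)(f)=\sigma(\{a,f\}).
\end{gather*}
They all commute. Let $\mathcal R$ be the commutative algebra they generate,
modulo the annihilator of the element $\sigma=\rho$. Since
$[E_k,\rho(f)]=k\rho(a^{k-1}\{a,f\})$, we have in $\mathcal R$
\begin{equation}\label{LR}
L_k-R_k=kA^{k-1}\partial\qquad(k\ge1).
\end{equation}

We claim that $A\partial$ is nilpotent in $\mathcal R$. If not, there is a
homomorphism from $\mathcal R$ to a field under which $A\partial$ has nonzero
image; we denote images by the same letters. In this field
$L_kL_l=L_1L_{k+l-1}$. If $L_1=0$, taking $k=l$ shows that every $L_k$ is
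zero. Otherwise $L_{k+1}=(L_2/L_1)L_k$. In both cases $L_k=L_1s^{k-1}$ for
some $s$, and likewise $R_k=R_1t^{k-1}$. Multiplying (\ref{LR}) by $z^{k-1}$
and summing gives an identity of rational functions
\[
\frac{L_1}{1-sz}-\frac{R_1}{1-tz}=\frac{\partial}{(1-Az)^2}.
\]
The right side has a double pole and the left side has none. This proves the
claim.

Thus $\rho\big(a^N(\ad a)^Nf\big)=0$ for some $N\ge1$ and all $f$. As
$(\ad a)^Nh^N=(-1)^NN!\,a^N$, we get $a^k\in L$ for $k=2N$. Then $L$ contains
$\{a^k,h^2\}=-2ka^kh$, and so $J$ contains $\{a^kh,a^k\}=ka^{2k}$. \eop

We shall use two elementary facts about Casimir operators. First, let $w$ be
a highest weight vector of weight $\mu$ for a complex semisimple Lie algebra.
Computing in a basis of Cartan elements and root vectors gives
\begin{equation}\label{hw}
\sum_jx_jw\otimes x^jw=(\mu,\mu)\,w\otimes w,
\end{equation}
since one of any two opposite root vectors kills $w$. Second, if $\delta$ is
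a derivation of $\End V$, then
\begin{equation}\label{nil}
\Omega\text{ algebraic and }\delta^3\Omega=0
\quad\Longrightarrow\quad\delta^2\Omega\text{ is nilpotent.}
\end{equation}
For if $p(\Omega)=0$ with $p$ monic of degree $d$, then
$0=\delta^{2d}p(\Omega)=2^{-d}(2d)!\,(\delta^2\Omega)^d$.

\begin{prop}\label{cas}
Let $\fg$ be a finite-dimensional complex semisimple Lie subalgebra of $\PP$,
and put $\fm=\fg\PP$. If the Casimir operator of $\rho|\fg$ is algebraic,
then $\{\PP,\fm^K\}\subset\ker\rho$ for some $K\ge1$.
\end{prop}

\pf{Proof} Let $e$ be a highest root vector of a simple ideal of $\fg$, with
root $\theta$, and put $c=(\theta,\theta)>0$. Then
\begin{equation}\label{long}
[e,[e,x]]=-c\,(e,x)\,e\qquad(x\in\fg).
\end{equation}
Indeed, as $\theta$ is long, both sides vanish on all weight spaces but
$\fg_{-\theta}$, where this is an $\fsl(2)$ relation.

Set $E_k=\rho(e^k)$ and $\delta_k=\frac1k\ad E_k$. For $x\in\fg$,
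\[
\delta_k\rho(x)=\rho\big(e^{k-1}[e,x]\big),\qquad
\delta_k\delta_l\rho(x)=-c\,(e,x)\,E_{k+l-1},
\]
the latter by (\ref{long}). Applying (\ref{hw}) to $w=e$, we find
\[
\delta_k\delta_l\Omega=2c\,(E_kE_l-E_1E_{k+l-1}).
\]
Every $\delta_j$ kills the right side. So by (\ref{nil}), $\delta^2\Omega$ is
nilpotent for $\delta=\delta_k$, $\delta_l$ and $\delta_k+\delta_l$. These
three operators commute, being polynomials in the $E_j$. Hence
$\delta_k\delta_l\Omega$ is nilpotent.

Proposition~\ref{key}, with $h$ half the coroot of $\theta$, now shows that
$e$ lies in the radical of $J$. In characteristic zero the radical of an
ideal is stable under every derivation preserving the ideal. It therefore
contains the whole simple ideal in question, and so all of $\fg$. Thus
$\fm^K\subset J$ for some $K$, and (\ref{JL}) applies. \eop

\pf{Proof of Theorem \ref{t1}} Apply Proposition~\ref{cas} with $\PP=P_\C$ and
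$\fg=\fb_\C$. The functions $\operatorname{tr}(\ad\Phi)^k$, $k\ge1$, belong to
$\fm$ and are constant on $M$. If $M$ is not nilpotent one of them is
nonzero, so $\fm=\PP$. Then $\rho$ vanishes on $\{P,P\}$, which has
codimension at most one. If $M$ is nilpotent, then by (\ref{graded}) $\rho$
vanishes on $P_k=\{\fb,P_k\}$ for $k\ge K$. \eop

\pf{Proof of Theorem \ref{t2}} By Proposition~\ref{schur}, Theorem~\ref{t1}
applies to any quantization $\q$. This settles the non-nilpotent case.

Let $M$ be nilpotent. Suppose that $\q(P_k)\ne0$ for some $k\ge2$, and take
the largest such $k$. Since $2k-1>k$, the elements of $W=\q(P_{k,\C})$ commute
with each other. Moreover $W$ is closed under $\dagger$, and it is a
finite-dimensional $\fb_\C$-module without trivial summands. Let $w\in W$ be
a highest weight vector, of weight $\mu\ne0$, and put $\delta=\ad w$. Then
$\delta^2\q(x)=0$ for $x\in\fb_\C$, so (\ref{hw}) gives
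\[
\delta^2\Omega=2(\mu,\mu)\,w^2 .
\]
By (\ref{nil}), $w$ is nilpotent. As $w^\dagger$ commutes with $w$, the
symmetric operator $w^\dagger w$ is nilpotent and hence zero. So $w=0$, a
contradiction. \eop

\pf{Proof of Theorem \ref{t3}} The ideal $\fd=[\fb,\fb]$ is nilpotent and
proper. It is not transitive. For otherwise $M$ would cover a coadjoint orbit
of a nilpotent group; such orbits are simply connected, so $\fd$ would
separate points, contrary to minimality. As $\fd$ is an ideal, its vector
fields have constant rank on $M$, and this rank is less than $\dim M$.

The algebra $\fd_\C$ integrates to a unipotent group $N$ acting on the
irreducible affine variety $Z$ with coordinate ring $P_\C$. Since $\Phi(M)$
is Zariski dense in $Z$, all $N$-orbits have dimension less than
$\dim M\le\dim Z$. By Rosenlicht's theorem \cite{Ro}, an action with no dense
orbit has a nonconstant rational invariant $r$. The ideal of denominators of
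$r$ is $N$-stable, so it contains an invariant $g\ne0$. One of $g$ and $rg$
is a nonconstant invariant in $P_\C$.

The abelian algebra $\fb/\fd$ acts locally finitely on $P_\C^N$, so it has a
common eigenvector in $P_\C^N/\C$. This gives a nonconstant $a\in P_\C$ with
$\{b,a\}=\lambda(b)a+\kappa(b)$ for $b\in\fb$. Commutativity means that
$\lambda\wedge\kappa=0$. If $\lambda\ne0$ we may thus add a constant to $a$ to
make $\kappa=0$, while if $\lambda=0$ transitivity forces $\kappa\ne0$. Put
$E_k=\q(a^k)$. We verify the hypotheses of Proposition~\ref{key} in both
cases.

(a) \emph{Suppose $\lambda=0$.} Choose $b\in\fb_\C$ with $\{b,a\}=1$, and let
$h=ab$. The operator $iE_2-E_1^2$ commutes with $\q(\fb)$, so it is a scalar
by Proposition~\ref{schur}. Taking its commutator with $\q(a^jb)$ gives
$iE_{j+1}=E_1E_j$. Hence $E_k=(-i)^{k-1}E_1^k$.

(b) \emph{Suppose $\kappa=0$.} Choose $h\in\fb_\C$ with $\{h,a\}=a$. Both
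$E_2$ and $E_1^2$ have weight $2\lambda$, so Proposition~\ref{schur} gives
$sE_2=tE_1^2$ with $(s,t)\neq(0,0)$. Taking the commutator with
$\q(a^{k-1}h)$ gives $sE_{k+1}=tE_1E_k$ for $k\ge1$. If $s\ne0$, then
$E_k=(t/s)^{k-1}E_1^k$. If $s=0$, then $E_1E_k=0$ for all $k\ge1$, and a
further commutator with $\q(a^{l-1}h)$ gives $E_lE_k=0$.

In every case $E_kE_l=E_1E_{k+l-1}$, so $J$ contains a power of $a$ and is
nonzero. By skew-symmetry $\ker\q\subset P_\C$ is stable under conjugation,
so $J$ is the complexification of a Poisson ideal of $P$. Now (\ref{JL})
proves the first assertion. As $J$ contains a nonconstant function,
$\{P,J\}\ne0$. If $P$ is simple, then $\q(\{P,P\})=0$, and every $\q(f)$ is an
imaginary scalar by Proposition~\ref{schur}. \eop

\section{An Unobstructed Phase Space}

We now prove Theorem~\ref{t4}. Let $E=\R^5$ and
\[
Y=\{(x,y,\xi,\beta)\in E\times E\times E^*\times\Lambda^2E^*\mid
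\xi(x)=1,\ \beta(x,y)=1\}.
\]
This is an affine bundle over the connected manifold of independent pairs
$(x,y)$, and $\dim Y=23$. We take $M=T^*Y$. Vector fields on $Y$ are regarded
as fiberwise linear functions on $M$, with $\{X,f\}=Xf$ for
$f\in C^\infty(Y)$.

For covectors $\ell,m$ on a vector space consider the covector-valued map
\[
\nu_{\ell,m}(p)=\ell(p)\big(\ell(p)\,m-m(p)\,\ell\big),
\]
whose value at $p$ annihilates $p$. Define two spaces of vector fields on $Y$:
\begin{itemize}
\item $W_1$ is spanned by the fields which translate $\xi$ by
$\nu_{\ell,m}(x)$, where $\ell,m\in E^*$;
\item $W_2$ is spanned by the fields which translate $\beta$ by
$\nu_{\ell,m}(x\wedge y)$, where $\ell=\ell_1\wedge\ell_2$,
$m=\ell_1\wedge\ell_3$ and $\ell_j\in E^*$.
\end{itemize}
These fields commute, and the group $G=SL(E)\ltimes(W_1\oplus W_2)$ acts on
$Y$.

Let $F_1$ and $F_2$ be the spaces of functions spanned by the components of
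the trace-free parts of $y\otimes\xi$ and $x\otimes\beta$, respectively. The
space $F_0=W_1F_1+W_2F_2$ consists of functions of $(x,y)$ alone, so
$F=F_0+F_1+F_2$ is $G$-stable. We set
\[
\fb=\fsl(E)\ltimes\fn,\qquad \fn=W_1+W_2+F,\qquad [\fn,\fn]=F_0.
\]
This is the Lie algebra of $B=G\ltimes F$, which acts on $M$ by cotangent
lifts and fiber translations. In particular its vector fields are complete.

We record three observations.
\begin{itemize}
\item[(i)] $W_1,W_2,F_1,F_2$ are irreducible and pairwise inequivalent
$\fsl(E)$-modules. Indeed, each $W_j$ is spanned by the orbit of a highest
weight line. If $\varpi_j$ is the highest weight of $\Lambda^jE^*$, the four
highest weights are $\varpi_1+\varpi_2$, $\varpi_1+\varpi_2+\varpi_3$,
$\varpi_1+\varpi_4$ and $\varpi_1+\varpi_3$.
\item[(ii)] $F_0$ contains the components of $x^2\otimes y\in S^2E\otimes E$.
Given $\ell,k\in E^*$, choose $w$ and $m$ with $\ell(w)=k(w)=0$ and $m(w)=1$.
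Then $\xi(w)k(y)\in F_1$, and $\nu_{\ell,m}$ maps it to $\ell(x)^2k(y)$.
\item[(iii)] A nonzero pure trace tensor in $E\otimes E^*$ or
$E\otimes\Lambda^2E^*$ has rank $5$ or $4$, respectively. So a tensor of rank
at most $2$ with vanishing trace-free part is zero.
\end{itemize}

Write tangent vectors to $Y$ as $(u,v,\dot\xi,\dot\beta)$. They are subject to
\begin{equation}\label{tan}
\dot\xi(x)=-\xi(u),\qquad \dot\beta(x,y)=-\beta(u,y)-\beta(x,v).
\end{equation}
Let $\mathcal U\subset TY$ be the open set of full measure on which
$x,y,u,v$ are independent.

\begin{prop}\label{trans}
$G$ is transitive on $Y$ and on $\mathcal U$, and $G_\C$ is transitive on
$Y_\C$.
\end{prop}

\pf{Proof} As $SL(E)$ is transitive on independent pairs and on independent
quadruples, it suffices to show that $W_1\oplus W_2$ is transitive on the
fibers. We treat both summands at once. Let $(p,\dot p)$ stand for $(x,u)$ or
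for $(x\wedge y,\ u\wedge y+x\wedge v)$, and put
$\langle p,q\rangle=\ell(p)m(q)-m(p)\ell(q)$. We view this as a polynomial in
$(\ell,m)$, respectively in $(\ell_1,\ell_2,\ell_3)$. The polynomial
$\ell(p)$ is a linear form or a quadratic form of rank $4$. So it is
irreducible, and it does not divide $m(p)$. Consequently, if $\ell(p)$ divides
$\langle p,q\rangle$, then it divides $\ell(q)$, and $q$ is a multiple of $p$.

Since $\nu_{\ell,m}(p)(q)=\ell(p)\langle p,q\rangle$, it follows that the
$\nu_{\ell,m}(p)$ span the annihilator of $p$. This proves transitivity on $Y$
and on $Y_\C$.

On $\mathcal U$ the group translates $(\xi,\dot\xi)$, respectively
$(\beta,\dot\beta)$, by the pairs $(\nu(p),d\nu_p(\dot p))$. If $(q_1,q_0)$
annihilates all of these, then
\[
\ell(p)\langle p,q_1\rangle+\ell(\dot p)\langle p,q_0\rangle
+\ell(p)\langle\dot p,q_0\rangle=0.
\]
Here $p$ and $\dot p$ are independent, so $\ell(p)$ divides
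$\langle p,q_0\rangle$ and $q_0=cp$. Then $\langle p,q_1-c\dot p\rangle=0$.
Thus $(q_1,q_0)$ is a combination of $(p,0)$ and $(\dot p,p)$. These are just
the linear parts of the two equations defining the fiber. \eop

\begin{prop}\label{basic}
The algebra $\fb$ is transitive and separates points, and no proper subalgebra
of $\fb$ is transitive. Moreover $P$ is simple, $1\in\{P,P\}$, and $I(M)$ is
inhomogeneous.
\end{prop}

\pf{Proof} We first show that the evaluation map $\iota:Y_\C\to F_\C^*$ is a
closed embedding. Suppose a primed and an unprimed point have the same image.
By (ii), $x'=sx$ and $y'=s^{-2}y$. By (iii), $\xi'=s^2\xi$ and
$\beta'=s^{-1}\beta$. The equations of $Y$ give $s^3=s^2=1$, so $\iota$ is
injective.

Next, by (iii) and compactness, the norm of a rank one tensor is bounded by a
fixed multiple of that of its trace-free part. Hence on a set where $\iota$
is bounded, $|x|^2|y|$, $|y||\xi|$ and $|x||\beta|$ are bounded. From
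$\beta(x,y)=1$ we see that $|y|$ is bounded below, so $\xi$ and $x$ are
bounded. From $\xi(x)=1$ we then see that $|x|$ is bounded below, so $\beta$
and $y$ are bounded. Thus $\iota$ is proper. It is therefore an equivariant
bijection of the homogeneous space $Y_\C$ onto a closed orbit, and hence an
isomorphism onto that orbit.

It follows that $\fb$ is transitive and separating, and that $F$ generates
$\C[Y_\C]$. The fields of $G_\C$ span all tangent spaces of $Y_\C$, so
$P_\C=\C[T^*Y_\C]$. The zero set of a Poisson ideal is invariant under the
transitive action of $B_\C$, so $P$ is simple. The brackets $\{gX,f\}=gXf$,
with $f,g\in\C[Y_\C]$ and $X$ a field of $G_\C$, span an ideal of $\C[Y_\C]$
without zeros. So $1\in\{P,P\}$. If $I(M)$ were homogeneous, $\fb P$ would be
a nonzero proper Poisson ideal.

Now let $\fa\subset\fb$ be transitive. Its image $\fa_0$ in $\fsl(E)$
satisfies $\fa_0x=E$ for all $x\ne0$. Thus $E$ is irreducible under $\fa_0$,
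and absolutely so since its dimension is odd. Hence $\fa_0$ is semisimple.
As $5$ is prime its complexification is simple, and so is $\fsl(2)$,
$\mathfrak{so}(5)$ or $\fsl(5)$. The first two preserve a nonzero quadratic
form, which contradicts $\fa_0x=E$. So $\fa_0=\fsl(E)$, and by the
Levi--Malcev theorem we may conjugate $\fa$ so that it contains $\fsl(E)$.

Suppose $\fa\ne\fb$. Since $\fn$ is nilpotent, $\fa\cap\fn$ has proper image
in $\fn/[\fn,\fn]$. By (i), $\fa$ lies in the subalgebra obtained from $\fb$
by omitting one of $W_1,W_2,F_1,F_2$. None of these is transitive. Without
$W_1$, the function $\xi(y)$ is invariant. Without $W_2$, the rank of $\beta$
is invariant, and it takes both values $2$ and $4$ on $Y$. Without $F_1$
(respectively $F_2$), the remaining functions in $F$ do not depend on $\xi$
(respectively $\beta$). Their differentials then fail to span the fibers of
$T^*Y$, while the fields of $G$ are tangent to the zero section. \eop

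Thus $\fb$ is basic. Any minimal transitive subspace generates it, so it is
basic in the sense of \cite{GGG} as well.

\begin{prop}\label{inj}
The functions $f+df$ on $TY$, $f\in F$, separate the points of $\mathcal U$.
\end{prop}

\pf{Proof} By (ii), these functions determine
$x^2\otimes(y+v)+2xu\otimes y$, as well as the trace-free parts of
\begin{equation}\label{two}
(y+v)\otimes\xi+y\otimes\dot\xi,\qquad
(x+u)\otimes\beta+x\otimes\dot\beta .
\end{equation}
Suppose a primed and an unprimed point of $\mathcal U$ give the same values.
The first tensor determines the subspace $x\cdot\operatorname{span}(x,u)$ of
$S^2E$, in which the only squares are multiples of $x^2$. So $x'$ is a multiple of
$x$ and $u'\in\operatorname{span}(x,u)$. Comparing the coefficients of $xu$
and $x^2$, we obtain
\begin{gather}
x'=sx,\quad y'=ty,\quad u'=(st)^{-1}u+\alpha x,\quad v'=s^{-2}v+\gamma y,
\notag\\
s^2(t+\gamma)+2st\alpha=1\label{rel}
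\end{gather}
for some scalars $s,t,\alpha,\gamma$. The primed and unprimed versions of each
tensor in (\ref{two}) therefore differ by a tensor of rank at most $2$. By
(iii) they are equal.

In the first of them the coefficient of $v$ gives $\xi'=s^2\xi$. So $s^3=1$
and $s=1$. The coefficient of $y$ gives
$(t+\gamma)\xi+t\dot\xi'=\xi+\dot\xi$. Evaluating at $x$ and using
(\ref{tan}), we get $t+\gamma-t\alpha=1$. Together with (\ref{rel}) this yields
$\alpha=0$ and $t+\gamma=1$.

In the second the coefficient of $u$ gives $\beta'=t\beta$, and that of $x$
gives $\beta'+\dot\beta'=\beta+\dot\beta$. By (\ref{tan}),
$\dot\beta'(x,y)=\dot\beta(x,y)-\gamma$, so evaluation at $(x,y)$ gives
$t-\gamma=1$. Hence $t=1$ and $\gamma=0$, and the two points coincide. \eop

\pf{Proof of Theorem \ref{t4}} Let $\mathcal E$ be the Euler field along the
fibers of $M=T^*Y$. The Kostant--Souriau prequantization on $L^2(M)$ is
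\[
\q(f)=X_f+i(f-\mathcal Ef).
\]
It is a faithful Lie representation satisfying (Q1). On $\fb$ it integrates to
a unitary representation $U$ of $B$. Here $G$ acts through cotangent lifts,
and $f\in F$ acts by
\[
\psi(z,\zeta)\mapsto e^{if(z)}\psi(z,\zeta-df_z),\qquad\zeta\in T_z^*Y.
\]

The group $G$ preserves Lebesgue measure on the ambient space of $Y$ and the
two functions defining $Y$, so it preserves a volume on $Y$. The fiberwise
Fourier transform then identifies $L^2(M)$ with $L^2(TY)$. After this
identification $G$ acts through tangent lifts, and $f\in F$ acts as
multiplication by $e^{i(f+df)}$. By Proposition~\ref{inj} these multiplications
generate the maximal abelian von Neumann algebra $L^\infty(TY)$. A bounded
operator commuting with $U$ is thus multiplication by a $G$-invariant
function, which is constant by Proposition~\ref{trans}. This proves (Q3), for
any set of Lie generators.

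It remains to choose the domain. Let $D$ consist of the smooth $\psi$ for
which all the seminorms
\[
\|f\,\q(b_1)\cdots\q(b_k)\psi\|_{L^2},\qquad f\in P,\ b_j\in\fb,\ k\ge0,
\]
are finite. It contains $C_c^\infty(M)$, and by transitivity and the Sobolev
lemma it is a Fr\'echet space. Write $f\in P$ as a polynomial in a basis $b_j$
of $\fb$, with partial derivatives $f_j$. Then $X_f=\sum f_jX_{b_j}$ and
$\mathcal Ef\in P$, so $\q(f)$ preserves $D$. Since $\sum_j\{b_j,f_j\}=0$, we
have for $\psi,\phi\in D$
\[
X_f(\psi\bar\phi)=\sum_jX_{b_j}(f_j\psi\bar\phi).
\]
Each summand is an integrable derivative of an integrable function along a
volume-preserving flow, and so has integral zero. Thus $\q(f)$ is
skew-symmetric on $D$. If $X_f$ is complete, its lifted flow is a unitary group
preserving $C_c^\infty(M)$. So $\q(f)$ is essentially skew-adjoint on
$C_c^\infty(M)$, and hence on $D$. This is (Q2).

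For (Q4) we use the heat kernel $p_t$ of a left-invariant metric on $B$. By
Nelson \cite[\S8]{Ne}, $p_t$ is integrable against every exponential of the
distance from the identity, and the vectors
$\psi_t=\int p_t(g)U(g)\psi\,dg$ are analytic for $U$ and tend to $\psi$ as
$t\to0$. Let $\psi\in C_c^\infty(M)$. The map $g\mapsto U(g)\psi$ is continuous
into $D$. Each seminorm of $U(g)\psi$ is bounded by a polynomial in
$\|\mathrm{Ad}\,g^{-1}\|$, which grows at most exponentially. Hence the
integral converges in $D$, and $D$ contains a dense set of analytic vectors.

So $\q$ is a faithful quantization. The remaining assertions are contained in
Proposition~\ref{basic}. \eop

\section{Discussion}

Both alternatives of Theorem~\ref{t1} are sharp. The hypothesis on $\Omega$
cannot be weakened to diagonalizability, as the adjoint representation of $P$
shows. If $M$ is nilpotent, Ado's theorem gives a faithful finite-dimensional
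representation of each quotient $P/\bigoplus_{k\ge K}P_k$, so the degree
cannot be bounded. In particular, for semisimple $\fb$, the algebra $P$ has a
nontrivial finite-dimensional representation if and only if $M$ is nilpotent.

Theorem~\ref{t2} is a complete classification. On a nilpotent $M$, every
irreducible unitary representation of the simply connected group of $\fb$
extends to a quantization by setting $\q(1)=iI$ and $\q(P_k)=0$ for $k\ge2$
\cite{Go3}. We have shown that there are no other extensions. Beyond
$\Omega$ being algebraic, the proof uses only skew-symmetry, so the theorem
persists for finite sums of irreducible representations of $\fb$.

Proposition~\ref{cas} applies equally to $\PP=C^\infty(M,\C)$. The elements of
a transitive $\fb$ have no common zero, so here $\fm=\PP$. Thus for semisimple
$\fb$ there is no nontrivial quantization of all of $C^\infty(M)$, even when
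$M$ is nilpotent.

In Theorem~\ref{t3} one cannot conclude triviality without some hypothesis on
$P$, because the affine algebra on $T^*\R_+$ has nontrivial quantizations
\cite{GG1}.

Together, Theorems~\ref{t2}--\ref{t4} show that a faithful quantization
requires a finite-dimensional basic algebra which is neither semisimple nor
solvable, and that such quantizations do occur. We have no criterion deciding
which of these mixed algebras admit one. Theorem~\ref{t4} concerns
quantizations in the sense of \cite{GGG,Go2}; we do not claim that the one
constructed is polynomial in the narrower sense of \cite{Go3,Go4}.

\end{document}
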